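\documentclass{amsart}
\usepackage{amssymb,amsmath,dsfont,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\As}{\mathbf{Assoc}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}[1]{\widetilde{#1}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\title{Biased permutative equivariant categories for all finite groups}
\author{Claude}
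\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$, we give a finite presentation of the object operad of the complete suboperad $\cQ_G$ of the $G$-Barratt--Eccles operad $\cP_G$, and a biased description of its algebras. These were known for $G$ of order $2$ or $3$. We then treat $\cP_G$ itself, which is not finitely generated. Every action of $\cQ_G$ on a $G$-category extends to a strict action of $\cP_G$ on the same category, uniquely up to unique isomorphism. More generally, we characterize by finitely many operations the naive permutative and symmetric monoidal $G$-categories that underlie genuine ones. For categories without topology, this answers a question of Guillou, May, Merling, and Osorno.
\end{abstract}

\maketitle

\section*{Introduction}

A permutative category has two descriptions. The \emph{biased} one lists a unit, a product, a symmetry, and a few axioms. The \emph{unbiased} one is an action of the categorical Barratt--Eccles operad $\cP$, which has operations of every arity. The first is easy to check, the second is the input to infinite loop space theory, and the two agree by Mac Lane's coherence theorem \cite{MacLane,May}.

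For a finite group $G$, Guillou and May \cite{GM} replace $\cP$ by a larger operad $\cP_G$. Its algebras are the \emph{genuine permutative $G$-categories}, and its pseudoalgebras are the \emph{genuine symmetric monoidal $G$-categories} of Guillou, May, Merling, and Osorno \cite{GMMO}. Both give rise to genuine $G$-spectra. Both definitions are unbiased, and \cite[Problem 3.6]{GMMO} asks for biased ones.

Bangs, Binegar, Kim, Ormsby, Osorno, Tamas-Parris, and Xu \cite{B+} showed that the object operad $P_G$ of $\cP_G$ is not finitely generated when $G\neq 1$. They introduced an equivalent suboperad $\cQ_G$ whose object operad $Q_G$ is finitely generated. For $G=C_2$ and $C_3$, they found a presentation of $Q_G$ and deduced a biased description of $\cQ_G$-algebras. Their work builds on that of Rubin, who constructs other finitely presented operads equivalent to $\cP_G$ and proves a coherence theorem for their algebras \cite{RubinComb,RubinNSMC}. His results also give a biequivalence between $\cQ_G$-algebras and $\cP_G$-algebras; see \cite[Remark 3.5]{B+}. Lenz \cite{Lenz} later proved that naive and genuine symmetric monoidal $G$-categories have the same homotopy theory for suitable weak equivalences. These comparisons allow the underlying category to be replaced, so they do not say on which categories $\cP_G$ acts.

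We first remove the restriction on the group. Theorem \ref{thm:pres} presents every suboperad of $P_G$ that contains the nullary operation, and the presentation is finite whenever the suboperad is finitely generated. Theorem \ref{thm:presQ} makes it explicit for $Q_G$, for every $G$ and every ordering of the $G$-orbits. Two new families of relations appear. We determine exactly when they are needed: they can be avoided for all cyclic groups, but not for $C_2\times C_2$. Theorem \ref{thm:biased} is the resulting biased description of $\cQ_G$-algebras. We also find the least arity in which an $E_\infty$ suboperad can be generated. For a nontrivial $p$-group it is $p$, whereas the defining generators of $Q_G$ reach arity $|G|$.

We then return to $\cP_G$. Our main result, Theorem \ref{thm:extend}, says that a naive permutative $G$-category underlies a genuine one if and only if two conditions hold for subgroups $K<H\le G$. First, $K$-fixed objects must have $H$-fixed norms whenever $K$ is maximal in $H$. Second, when $K$ has index two, there must be a strictly associative and unital twisted product. It follows that every $\cQ_G$-action is the restriction of a $\cP_G$-action, which is unique up to unique isomorphism. The second condition can be dropped exactly when $|G|$ is odd (Theorem \ref{thm:odd}). For symmetric monoidal $G$-categories, the first condition is necessary and sufficient for every $G$ (Theorem \ref{thm:sym}). Thus both genuine notions have finite biased descriptions up to unique isomorphism, although $P_G$ is not finitely generated. The extensions cannot be chosen naturally in strict maps (Proposition \ref{prop:unnatural}). They are built object by object, so we make no claim about the topological categories that are also considered in \cite{GM,GMMO}.

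The combinatorial idea behind the presentations is the classical substitution, or modular, decomposition of relational structures; see \cite{MR}, and \cite{AA} for permutations. Bashkirov \cite{Bashkirov} gives a presentation of this kind for the nonsymmetric operad of permutations in positive arities. Here we must also control the nullary operation, which produces the new relations and is the main constraint in the extension problem.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:fp} proves the general presentation theorem, and Section \ref{sec:Q} applies it to $E_\infty$ suboperads. Section \ref{sec:biased} describes $\cQ_G$-algebras. Section \ref{sec:genuine} treats algebras and pseudoalgebras over $\cP_G$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite group, and categories are small and carry no topology.

\subsection{Operads}
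Unless stated otherwise, an operad is a symmetric operad in $G$-sets. It is convenient to name the inputs of operations. For an operad $N$ and a finite set $X$, let $N[X]$ be the $G$-set of operations with input set $X$. A bijection $\phi\colon X\to Y$ induces a \emph{renaming} $\phi_*\colon N[X]\to N[Y]$. Thus $N(n)=N[\{1,\dots,n\}]$ and $f\cdot\sigma=(\sigma^{-1})_*f$. We write $\one$ for the identity, $\gamma$ for composition, and
\[
 f\circ_x f'\in N[(X\sm\{x\})\sqcup Y]\qquad (f\in N[X],\ f'\in N[Y])
\]
for partial composition.

Suppose a nullary operation $e$ is given. For $f\in N[X]$ and $A\subseteq X$, the \emph{face} $f|_A\in N[A]$ is obtained by inserting $e$ in all inputs outside $A$. We have $(f|_A)|_{A'}=f|_{A'}$ for $A'\subseteq A$. If $e$ is $G$-fixed, taking faces commutes with the $G$-action. An element $\diamond\in N(2)$ is \emph{associative} if $\diamond\circ_1\diamond=\diamond\circ_2\diamond$, and \emph{unital} if both of its unary faces are $\one$. For $G$-fixed $e$, both properties are invariant under $G\times\Sigma_2$. In particular, they make sense for any two-element input set.

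If $H\le G$ and $T$ is a finite $H$-set, then $H$ acts on $N[T]$ by $h\star f=h_*(h\cdot f)$. A fixed point of this action is a \emph{$T$-norm}. We will construct norms by induction, using the following observation.

\begin{lemma}\label{lem:sets}
Let $T$ be a finite $H$-set. Then the action is trivial, or $T\cong H/K$ for a maximal subgroup $K<H$, or there is a surjection of $H$-sets $p\colon T\to Y$ with $1<|Y|<|T|$.
\end{lemma}

\begin{proof}
If the action is neither trivial nor transitive, then $|T|\geq 3$, and separating one orbit from the others gives $p$ with $|Y|=2$. If $T=H/K$ and $K\subsetneq L\subsetneq H$, take $Y=H/L$.
\end{proof}

Presentations are understood as in \cite[\S1.4]{B+}. A set of generators and relations \emph{presents} $O$ if, for every operad $N$, evaluation on the generators is a bijection from the maps $O\to N$ to the families of elements of $N$ that satisfy the relations.

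\subsection{The equivariant Barratt--Eccles operad}
The operad $P_G$ is defined by $P_G(n)=\mathbf{Set}(G,\Sigma_n)$. We identify $\sigma\in\Sigma_n$ with the linear order in which $i$ precedes $j$ when $\sigma(i)<\sigma(j)$. An element of $P_G[X]$ is then a family $f=(<_g)_{g\in G}$ of linear orders on $X$. The $g$th order of $h\cdot f$ is $<_{gh}$. The $g$th order of $f\circ_xf'$ is obtained from that of $f$ by replacing $x$ with an interval, ordered by the $g$th order of $f'$.

There is one nullary operation $e$ and one unary operation. The face $f|_A$ is the restriction of all the orders to $A$. Every binary operation is associative and unital, as one checks separately for each $g$. The constant families form the associativity operad $\As\subseteq P_G$, which is generated by $e$ and a binary operation $\otimes$.

The group $\Aut(X)$ acts freely on $P_G[X]$. Hence the stabilizer of an element $f$ in $G\times\Aut(X)$ is the graph of an action of some $H\le G$ on $X$, and $f$ is a norm for this $H$-set. Conversely, every finite $H$-set $T$ has a norm in $P_G$. To see this, order $T$, choose representatives $r$ for $G/H$, and let $a<_{rh}b$ mean $ha<hb$. For an ordered $G$-set $T$, we write $\boxtimes_T$ for the norm given by
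\[
 a<_gb\iff ga<gb.
\]

Let $\fO$ be a complete set of ordered $G$-orbits, that is, one linearly ordered representative of each isomorphism class of transitive $G$-sets with more than one element. Let $\fO^+=\fO\cup\{\mathbf 2\}$, where $\mathbf 2=\{1<2\}$ has trivial action, so that $\boxtimes_{\mathbf 2}=\otimes$. We regard the members of $\fO^+$ as disjoint sets. Following \cite[Definition 3.3]{B+}, put
\[
 Q_{G,\fO}=\langle\, e,\ \boxtimes_T\mid T\in\fO^+\rangle\subseteq P_G.
\]

For a set $J$, let $\ch J$ be the category with object set $J$ and exactly one morphism between any two objects. Then $\cP=\ch\As$, $\cP_G=\ch{P_G}$, and $\cQ_{G,\fO}=\ch{Q_{G,\fO}}$ are operads in $G$-categories. We call a suboperad $O\subseteq P_G$ an \emph{$E_\infty$ suboperad} if it contains a $T$-norm for every $H\le G$ and every finite $H$-set $T$. This says that $\ch O$ is an $E_\infty$ $G$-operad, and it implies $\As\subseteq O$. By \cite[Theorem 3.4]{B+}, $Q_{G,\fO}$ is an $E_\infty$ suboperad.

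\subsection{Algebras and pseudoalgebras}
Let $\As\subseteq O\subseteq P_G$. An \emph{$\ch O$-pseudoalgebra} is a $G$-category $\cC$ with $G$-functors
\[
 \theta\colon\ch{O[X]}\times\cC^X\to\cC
\]
and $G$-natural isomorphisms
\[
 \varphi\colon\theta\bigl(f;(\theta(f_y;c_y))_{y}\bigr)\to\theta\bigl(\gamma(f;(f_y)_y);(c_y)_y\bigr).
\]
Both are compatible with renaming, and the two ways of applying $\varphi$ to a threefold composite agree; see \cite[\S2]{GMMO}. We take pseudoalgebras to be normalized. Writing $e$ also for the object $\theta(e)$, this means that $\theta(\one;-)=\id$, that
\begin{equation}\label{eq:normal}
 \theta(f;c)=\theta(f|_A;c|_A)\quad\text{when $c_x=e$ for all $x\notin A$},
\end{equation}
as functors on $\ch{O[X]}\times\cC^A$, and that the corresponding components of $\varphi$ are identities. An \emph{$\ch O$-algebra} is a pseudoalgebra in which every $\varphi$ is an identity. Algebras and pseudoalgebras over $\cP$ are called \emph{naive} permutative and symmetric monoidal $G$-categories. The former are the permutative categories $(\cC,\otimes,e,\beta)$ with a $G$-action that preserves all the structure strictly \cite{May,GM}.

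A \emph{lax map} is a $G$-functor $F$ with $G$-natural transformations $\theta(f;Fc)\to F\theta(f;c)$ that are compatible with renaming, $\one$, and $\varphi$. It is a \emph{pseudo map} if these are invertible, and \emph{strict} if they are identities. A transformation between lax maps is a $G$-natural transformation that commutes with them.

\begin{lemma}\label{lem:rigid}
Let $\varnothing\ne I\subseteq J$, and let $F,F'\colon\ch J\times\mathcal A\to\mathcal B$ be functors. Every natural transformation between their restrictions to $\ch I\times\mathcal A$ extends uniquely to a natural transformation $F\Rightarrow F'$. The extension of an isomorphism is an isomorphism.
\end{lemma}

\begin{proof}
The inclusion $\ch I\times\mathcal A\to\ch J\times\mathcal A$ is an equivalence of categories.
\end{proof}

The next statement is formal; compare \cite[Remark 3.5]{B+}. It reduces our comparisons of $2$-categories to questions about their objects.

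\begin{prop}\label{prop:maps}
For $\ch O$-pseudoalgebras $\cC$ and $\mathcal D$, restriction is an isomorphism from the category of lax $\ch O$-maps $\cC\to\mathcal D$ to the category of lax $\cP$-maps. The same holds for pseudo maps. In particular, two $\ch O$-structures that extend the same naive structure are related by a unique pseudo map that restricts to the identity $\cP$-map, and this map is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rigid}, the structure transformations of a $\cP$-map extend uniquely from $\cP[X]\times\cC^X$ to $\ch{O[X]}\times\cC^X$. Each axiom for a map or a transformation, including equivariance, equates two natural transformations defined on a product of categories $\ch{O[X]}$ and copies of $\cC$. By Lemma \ref{lem:rigid} again, it holds as soon as it holds for the suboperad $\As$.
\end{proof}

\section{Finitely generated unital suboperads are finitely presented}\label{sec:fp}

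We call a suboperad of $P_G$ \emph{unital} if it contains $e$. Such a suboperad is closed under taking faces. In this section we describe the maps out of it in terms of its simple elements.

\begin{defn}
A \emph{block} of $f\in P_G[X]$ is a nonempty subset $B\subseteq X$ that is an interval in every order $<_g$. It is \emph{proper} if $1<|B|<|X|$. The operation $f$ is \emph{simple} if $|X|\ge2$ and it has no proper block.
\end{defn}

All binary operations are simple. Collapsing a block $B$ to a point, again called $B$, gives an operation $f/B$ with
\[
 f=(f/B)\circ_B f|_B.
\]
For any $b\in B$, the operation $f/B$ is a renaming of the face $f|_{(X\sm B)\cup\{b\}}$. Conversely, if $f'$ has positive arity, its inputs form a block of $f\circ_xf'$, with quotient $f$ and face $f'$.

Two blocks \emph{overlap} if they meet and neither contains the other. If $B$ and $C$ overlap, then $B\cup C$, $B\cap C$, $B\sm C$, and $C\sm B$ are blocks, since the same is true for intervals of a single order.

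\begin{lemma}\label{lem:simple}
Let $S$ be a set of operations in $P_G$. Every simple element of $\langle e,S\rangle$ has the form $\phi_*((g\cdot s)|_A)$ with $s\in S$ and $g\in G$.
\end{lemma}

\begin{proof}
Consider the operations all of whose simple faces have this form. They include $e$, $\one$, and $S$, and they are closed under $G$ and renaming. It suffices to show that they are closed under composition. Let $f=u\circ_xv$, let $Y$ be the input set of $v$, and suppose that $f|_A$ is simple. The set $A\cap Y$ is empty or a block of $f|_A$. So either $A\subseteq Y$, and $f|_A$ is a face of $v$, or $|A\cap Y|\le1$, and $f|_A$ is a renamed face of $u$.
\end{proof}

Part (a) of the next proposition is an operadic form of the uniqueness of the substitution decomposition.

\begin{prop}\label{prop:univ}
Let $O\subseteq P_G$ be a unital suboperad, and let $N$ be an operad with a $G$-fixed nullary operation $e$. Suppose that $\psi$ assigns an element $\psi(s)\in N[X]$ to each simple $s\in O[X]$, compatibly with $G$ and renaming, and that $\psi(s)$ is associative when $|X|=2$.
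\begin{enumerate}[(a)]
\item There is a unique extension of $\psi$ to $O$ that preserves $e$, $\one$, the $G$-action, renaming, and composition of operations of positive arity.
\item This extension is a map of operads if and only if
\[
 \psi(s)|_{X\sm\{x\}}=\psi(s|_{X\sm\{x\}})
\]
for every simple $s\in O[X]$ and every $x\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $n\geq3$, and suppose that $\psi$ has been defined with the required properties in arities less than $n$. Let $f\in O[X]$ have arity $n$ and not be simple. For each proper block $B$, we are forced to give $\psi(f)$ the value
\[
 v(B)=\psi(f/B)\circ_B\psi(f|_B).
\]
It suffices to prove that $v(B)=v(C)$ for all proper blocks $B$ and $C$. Compatibility with $G$, renaming, and composition in arity $n$ then follows at once.

If $B\subseteq C$, the inductive hypothesis for $f/B$ and $f|_C$ gives
\[
 v(B)=\psi(f/C)\circ_C\psi\bigl((f|_C)/B\bigr)\circ_B\psi(f|_B)=v(C).
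\]
If $B$ and $C$ are disjoint, it shows that both $v(B)$ and $v(C)$ are obtained by inserting $\psi(f|_B)$ and $\psi(f|_C)$ in $\psi((f/B)/C)$.

Suppose that $B$ and $C$ overlap. Each of the blocks $B\cup C$, $B\cap C$, $B\sm C$, $C\sm B$ is nested with or disjoint from $B$, and likewise for $C$. If one of the four is proper, the previous cases give $v(B)=v(C)$. Otherwise $X=\{a,b,c\}$, $B=\{a,b\}$, and $C=\{b,c\}$. Each order of $f$ is then $a<b<c$ or its reverse. So $f|_B$, $f|_C$, $f/B$, and $f/C$, with their inputs listed alphabetically, are the same element $\diamond\in O(2)$. Therefore
\[
 v(B)=\psi(\diamond)\circ_1\psi(\diamond)=\psi(\diamond)\circ_2\psi(\diamond)=v(C).
\]

The condition in (b) is clearly necessary. For sufficiency, we must show that $\psi(f)\circ_xe=\psi(f\circ_xe)$ for every $f$ and $x$. This holds for $f=\one$, and by assumption for simple $f$. Any other $f$ of positive arity is a composite $u\circ_yv$, where $u$ and $v$ have smaller arities, both at least $2$. The input $x$ belongs to $u$ or to $v$. By induction on the arity, $\psi$ commutes with inserting $e$ in that factor. Both factors still have positive arity afterwards, so (a) finishes the proof.
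\end{proof}

\begin{thm}\label{thm:pres}
Let $S$ be a set of operations of $P_G$ of arity at least $2$. The operad $O=\langle e,S\rangle$ is presented by the generators $\{e\}\cup S$ and the following relations, where $s,s'\in S$ and $g\in G$:
\begin{enumerate}
\item $g\cdot e=e$, and $s|_A=\one$ when $|A|=1$;
\item $s|_A$ is associative when $|A|=2$;
\item $\phi_*((g\cdot s)|_A)=s'|_{A'}$, whenever the two sides are the same simple element of $P_G$;
\item $s|_A=s|_{(A\sm B)\cup\{b\}}\circ_b s|_B$, for each face $s|_A$ that has a proper block in $P_G$, with one choice of such a block $B$ and of $b\in B$.
\end{enumerate}
In particular, every finitely generated unital suboperad of $P_G$ is finitely presented.
\end{thm}

\begin{proof}
The relations hold in $O$. Let $\bar e$ and $\bar s$, for $s\in S$, be elements of an operad $N$ that satisfy them. We must construct a map $\psi\colon O\to N$ with $\psi(e)=\bar e$ and $\psi(s)=\bar s$. It is unique because these elements generate $O$.

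Using Lemma \ref{lem:simple}, define $\psi$ on simple elements by
\[
 \psi\bigl(\phi_*((g\cdot s)|_A)\bigr)=\phi_*((g\cdot\bar s)|_A).
\]
Given two expressions for one simple element, we may translate and rename both until the second has the form $s'|_{A'}$. Relation (3) then shows that they give the same value. So $\psi$ is well defined and is compatible with $G$ and renaming. By (2), Proposition \ref{prop:univ}(a) extends it to $O$.

We claim that $\psi(s|_A)=\bar s|_A$ for all $s\in S$ and all $A$. For $|A|=1$ this is (1), and the case $A=\varnothing$ follows by inserting $\bar e$ in $\one$. If $s|_A$ is simple, it is the definition. In the remaining case it follows from (4) by induction on $|A|$.

In particular $\psi(s)=\bar s$. The claim also gives
\[
 \psi(s|_A)|_{A\sm\{x\}}=\bar s|_{A\sm\{x\}}=\psi(s|_{A\sm\{x\}}).
\]
Up to translation and renaming, every simple element of $O$ is some $s|_A$. So $\psi$ is a map of operads by Proposition \ref{prop:univ}(b).
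\end{proof}

\section{Presentations of $E_\infty$ suboperads}\label{sec:Q}

\subsection{Presentation for $Q_G$}
For $T\in\fO^+$ and $A\subseteq T$, write $\boxtimes_A$ for the face $\boxtimes_T|_A$. The relations among these faces can be read off from the ordered $G$-sets.

\begin{defn}
Let $T,T'\in\fO^+$. Distinct subsets $A\subseteq T$ and $A'\subseteq T'$ of the same cardinality, at least $2$, are \emph{twins} if the order-preserving bijection $\phi\colon A\to A'$ satisfies
\[
 ga<gb\iff g\phi(a)<g\phi(b)\qquad\text{for all $a,b\in A$ and $g\in G$.}
\]
A subset $B\subseteq A$ \emph{splits} $A$ if $1<|B|<|A|$ and $gB$ is an interval of $gA$ for every $g\in G$.
\end{defn}

\begin{thm}\label{thm:presQ}
For every finite group $G$ and every complete set of ordered $G$-orbits $\fO$, the operad $Q_{G,\fO}$ is presented by the generators $e$ and $\boxtimes_T$, for $T\in\fO^+$, and the following relations.
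\begin{enumerate}
\item Unit: $\boxtimes_A=\one$ when $|A|=1$.
\item Associativity: $\boxtimes_A$ is associative when $|A|=2$.
\item Group action: $g\cdot e=e$ and $g\star\boxtimes_T=\boxtimes_T$ for all $g\in G$.
\item Twins: $\phi_*\boxtimes_A=\boxtimes_{A'}$ when $A$ and $A'$ are twins.
\item Splitting: $\boxtimes_A=\boxtimes_{(A\sm B)\cup\{b\}}\circ_b\boxtimes_B$ when $B$ splits $A$ and $b=\min B$.
\end{enumerate}
Relations (1)--(3) alone give a presentation if and only if there are no twins and no splittings.
\end{thm}

\begin{proof}
All five families hold in $P_G$, so it suffices to derive the relations of Theorem \ref{thm:pres} from them. The subsets that split $A$ are the proper blocks of $\boxtimes_A$. Hence only the third family of that theorem needs an argument. By the group action relations,
\[
 \phi_*((g\cdot\boxtimes_T)|_A)=(\phi g^{-1})_*\boxtimes_{gA}.
\]
If this equals $\boxtimes_{A'}$ in $P_G$, then $\phi g^{-1}\colon gA\to A'$ preserves all the orders $<_h$, including $<_1$. So either this bijection is an identity map, or $gA$ and $A'$ are twins and (4) applies.

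For the last statement, we show that no relation of type (4) or (5) follows from (1)--(3). Reorder the $G$-sets $T\in\fO^+$ arbitrarily. The resulting norms in $P_G[T]$ still satisfy (1)--(3), and hence all consequences of these relations. A relation of type (5) forces $B$ to be an interval of $A$ in the new order, and this fails for some order. A relation of type (4) forces the original bijection $\phi$ to preserve the new orders. Choose $a\in A\sm A'$. Moving $a$ to the beginning or to the end of $T$ gives two different orders on $A$ and the same order on $A'$. So $\phi$ fails to preserve one of them.
\end{proof}

The cases $n=2,3$ of the following corollary are \cite[Theorems 3.6 and 3.10]{B+}.

\begin{cor}\label{cor:cyclic}
Let $G=\ZZ/n$, and let $\fO$ consist of the orbits $\ZZ/m=\{0<\dots<m-1\}$ for the divisors $m>1$ of $n$. Then $Q_{G,\fO}$ is presented by the unit, associativity, and group action relations.
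\end{cor}

\begin{proof}
The order $<_g$ lists $\ZZ/m$ cyclically, starting at $-g$. Suppose that $B\subsetneq A\subseteq\ZZ/m$, that $b,b'\in B$ are distinct, and that $a\in A\sm B$. Then $a$ lies between $b$ and $b'$ in the order that starts at $b$ or in the one that starts at $b'$. So there are no splittings.

Now let $|A|\ge2$ and $a\in A$. Consider the set of $g\in G$ for which $a$ is the first element of $A$ under $<_g$ and the last under $<_{g-1}$. It is empty if $A=\mathbf 2$, and it is the coset $\{g\mid g\equiv-a\bmod m\}$ if $A\subseteq\ZZ/m$. This coset determines $m$ and $a$. The bijection between twins preserves these sets, so there are no twins.
\end{proof}

\begin{ex}
For $G=C_2\times C_2$, twins occur for every $\fO$. Take $a<b$ in the free orbit, with $b=ha$. Put $\epsilon(g)=1$ if $ga<gb$, and $\epsilon(g)=-1$ otherwise. Then $\epsilon(1)=1$ and $\epsilon(gh)=-\epsilon(g)$, which for this group forces $\epsilon$ to be a nontrivial character. Hence $\{a,b\}$ is a twin of the two-element orbit $G/\ker\epsilon$, and relations (1)--(3) never suffice.
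\end{ex}

\subsection{Generators of least arity}
Norms for subgroups of $G$ can be used to lower the arity of the generators. For $G\ne1$, put
\[
 r(G)=\max\{[H:K]\mid H\le G,\ K\text{ a maximal subgroup of }H\}.
\]

\begin{prop}\label{prop:arity}
Any suboperad of $P_G$ that contains $\As$ and an $H/K$-norm for each $H\le G$ and each maximal $K<H$ is an $E_\infty$ suboperad. All of these norms are simple. Consequently, the least $r$ for which some $E_\infty$ suboperad of $P_G$ is generated in arities at most $r$ is $r(G)$.
\end{prop}

\begin{proof}
We construct a $T$-norm by induction on $|T|$, for all $H$ at once. If the action is trivial, take a constant family. By Lemma \ref{lem:sets}, it remains to treat a surjection $p\colon T\to Y$ with $1<|Y|<|T|$. For one $y$ in each orbit of $Y$, choose a norm $f_y$ for the set $p^{-1}(y)$ with its action of the stabilizer $H_y$. Put $f_{hy}=h_*(h\cdot f_y)$. If $f$ is a $Y$-norm, then $\gamma(f;(f_y)_y)$ is a $T$-norm.

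Now let $K$ be maximal in $H$, and let $f$ be an $H/K$-norm. Since $h\cdot f$ has the same blocks as $f$, the group $H$ permutes the blocks of $f$. Suppose that $B$ is a proper block of least cardinality. Its translates do not partition $H/K$, because $K$ is maximal. So $B$ overlaps a translate $C$. By minimality, $B\cap C$ and $B\sm C$ are singletons. Thus some point lies in two different two-element blocks, and by transitivity every point does. This is impossible for the first point in the order $<_1$. Hence $f$ is simple.

The first statement gives an $E_\infty$ suboperad generated in arities at most $r(G)$. By the second, every $E_\infty$ suboperad contains a simple element of arity $r(G)$. By Lemma \ref{lem:simple}, it needs a generator of at least that arity.
\end{proof}

\section{Biased permutative equivariant categories for arbitrary finite groups}\label{sec:biased}

The following definition extends \cite[Definitions 4.1 and 4.2]{B+}. Untwistors and axiom (iii) come from Rubin's normed symmetric monoidal categories \cite{RubinNSMC}. We use $\circ_x$ also for the substitution of functors, and of natural transformations, in the variable $x$. If $T$ is an $H$-set and $c\in\cC^T$, we define $h\star c$ by $(h\star c)_{ht}=h\cdot c_t$.

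\begin{defn}\label{defn:biased}
A \emph{biased permutative $G$-category} relative to $\fO$ consists of
\begin{itemize}
\item a naive permutative $G$-category $(\cC,\otimes,e,\beta)$;
\item a functor $\boxtimes_T\colon\cC^T\to\cC$ for each $T\in\fO$;
\item for each $T\in\fO$, a natural isomorphism $\upsilon_T(c)\colon\boxtimes_T(c)\to\bigotimes_{t\in T}c_t$, the \emph{untwistor}, where the product is taken in the order of $T$.
\end{itemize}
Put $\boxtimes_{\mathbf 2}=\otimes$ and $\upsilon_{\mathbf 2}=\id$. For $A\subseteq T$, define $\boxtimes_A$ and $\upsilon_A$ by inserting $e$ outside $A$. The axioms are as follows.
\begin{enumerate}[(i)]
\item If $|A|=1$, then $\boxtimes_A$ and $\upsilon_A$ are identities.
\item If $|A|=2$, then $\boxtimes_A\circ_1\boxtimes_A=\boxtimes_A\circ_2\boxtimes_A$ and $\upsilon_A\circ_1\upsilon_A=\upsilon_A\circ_2\upsilon_A$.
\item For $g\in G$, we have $g\cdot\boxtimes_T(c)=\boxtimes_T(g\star c)$ on objects and morphisms, and $g\cdot\upsilon_T(c)=\beta_g\circ\upsilon_T(g\star c)$. Here $\beta_g\colon\bigotimes_t g\cdot c_{g^{-1}t}\to\bigotimes_t g\cdot c_t$ is the symmetry that reorders the factors.
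\item If $A$ and $A'$ are twins, then $\boxtimes_A=\boxtimes_{A'}$ and $\upsilon_A=\upsilon_{A'}$, with the variables listed in order.
\item If $B$ splits $A$, $b=\min B$, and $D=(A\sm B)\cup\{b\}$, then $\boxtimes_A=\boxtimes_D\circ_b\boxtimes_B$ and $\upsilon_A=\upsilon_D\circ_b\upsilon_B$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:biased}
For every finite group $G$ and every $\fO$, evaluation on the generators is a bijection from $\cQ_{G,\fO}$-algebras to biased permutative $G$-categories relative to $\fO$.
\end{thm}

One could deduce this from Theorem \ref{thm:presQ} and Rubin's coherence theorem, as is done in \cite{B+} for $C_2$ and $C_3$. We give a direct argument, which we will use again in Section \ref{sec:genuine}.

\begin{defn}
Let $\cC$ be a naive symmetric monoidal $G$-category, and let $c$ be an object of $\cC^X$. A \emph{model} of $c$ is an object $m\in\cC$ together with isomorphisms $u_\omega\colon m\to\theta(\omega;c)$, for all $\omega\in\As[X]$, such that $\theta(\omega\to\omega';c)\circ u_\omega=u_{\omega'}$. Let $M(c)$ be the set of models of $c$, and put
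\[
 U[X]=\prod_{c\in\operatorname{Ob}\cC^X}M(c).
\]
\end{defn}

A model is determined by $m$ and any one of the $u_\omega$, which can be an arbitrary isomorphism. Models have the following structure.
\begin{itemize}
\item Each order $\omega$ gives a \emph{tautological} model, with $m=\theta(\omega;c)$ and $u_\omega=\id$. This defines a map $\As[X]\to U[X]$.
\item Elements of $G$ and renamings carry models to models, so they act on $U$. If $T$ is an $H$-set, each $h\in H$ gives a bijection $h\star(-)\colon M(c)\to M(h\star c)$. An element $w\in U[T]$ is a $T$-norm exactly when $w(h\star c)=h\star w(c)$ for all $h$ and $c$.
\item If $c_x=e$ for all $x\notin A$, then \eqref{eq:normal} identifies $M(c)$ with $M(c|_A)$.
\item Models compose. Let $p\colon X\to Y$ be a map, let $c_y$ be the restriction of $c$ to $p^{-1}(y)$, and let $m_y$ be a model of $c_y$. Then a model $m$ of the family $(m_y)_y$ becomes a model of $c$ through
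\[
 m\to\theta(\omega;(m_y)_y)\to\theta\bigl(\omega;(\theta(\omega_y;c_y))_y\bigr)\xrightarrow{\ \varphi\ }\theta\bigl(\gamma(\omega;(\omega_y)_y);c\bigr).
\]
This model does not depend on the orders $\omega$ and $\omega_y$, because $\varphi$ is natural. The construction is compatible with $G$ and renaming.
\end{itemize}

Fix an order $\omega$ on $X$. An element of $U[X]$ is the same as a functor $F\colon\cC^X\to\cC$ with a natural isomorphism $\upsilon\colon F\Rightarrow\theta(\omega;-)$, since naturality dictates the value of $F$ on morphisms. If $\cC$ is permutative, composition of models becomes $(F,\upsilon)\circ_x(F',\upsilon')=(F\circ_xF',\upsilon\circ_x\upsilon')$. In that case $U$ is an operad and $\As\to U$ is a map of operads. Its faces are given by $(w|_A)(c|_A)=w(c)$, where $c$ is equal to $e$ outside $A$.

\begin{lemma}\label{lem:models}
Let $\As\subseteq O\subseteq P_G$, and let $\cC$ be a naive symmetric monoidal $G$-category.
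\begin{enumerate}[(a)]
\item Extensions of the functors $\theta$ to $\ch{O[X]}\times\cC^X$ correspond bijectively to functions $\psi\colon O[X]\to U[X]$ that extend the tautological map. The extensions are compatible with $G$ and renaming if and only if the functions $\psi$ are.
\item If $\cC$ is permutative, this restricts to a bijection between the $\ch O$-algebra structures that extend the naive one and the maps of operads $O\to U$ that extend the tautological map.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an extension, let $\psi(f)(c)$ be the object $\theta(f;c)$ with the isomorphisms $u_\omega=\theta(f\to\omega;c)$. Conversely, given $\psi$, let $\theta(f;c)$ be the object underlying $\psi(f)(c)$. For $\alpha\colon c\to c'$, functoriality forces
\[
 \theta(f\to f';\alpha)=(u'_\omega)^{-1}\circ\theta(\omega;\alpha)\circ u_\omega,
\]
where $u_\omega$ and $u'_\omega$ belong to $\psi(f)(c)$ and $\psi(f')(c')$. This formula is independent of $\omega$ and defines an extension. The two constructions are mutually inverse, and they commute with $G$ and renaming. This proves (a).

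For (b), the composition axiom for an algebra equates two functors on a category $\ch{O[X]}\times\ch{O[Y]}\times\cC^Z$. They agree on $\cP[X]\times\cP[Y]\times\cC^Z$. So they are equal if and only if they agree on all morphisms $(f\to\omega,f'\to\omega',\id_c)$. This says exactly that $\psi(f\circ_xf')=\psi(f)\circ_x\psi(f')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biased}]
By Lemma \ref{lem:models}, a $\cQ_{G,\fO}$-algebra is a naive permutative $G$-category with a map of operads $Q_{G,\fO}\to U$ that takes the tautological values on $e$ and $\otimes$. By Theorem \ref{thm:presQ}, such a map is a choice of elements $(\boxtimes_T,\upsilon_T)\in U[T]$, for $T\in\fO$, that satisfy relations (1)--(5). Written out in $U$, these relations are axioms (i)--(v).
\end{proof}

\section{Genuine structures are specified by finitely many operations}\label{sec:genuine}

By Proposition \ref{prop:maps}, a naive structure has at most one genuine extension, up to a unique isomorphism that restricts to the identity. We now determine when an extension exists.

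\subsection{Two conditions on a naive structure}
Let $\cC$ be a naive symmetric monoidal $G$-category, let $K\le H\le G$, and let $x$ be a $K$-fixed object. The family $c=(hx)_{hK\in H/K}$ satisfies $h\star c=c$, so $H$ acts on $M(c)$. We call a fixed point a \emph{norm of $x$ from $K$ to $H$}. In terms of coset representatives $h_1,\dots,h_n$, it is an $H$-fixed object $m$ with an isomorphism
\[
 u\colon m\to h_1x\otimes\dots\otimes h_nx
\]
such that $h\cdot u=\beta_h\circ u$ for all $h\in H$. Here $\beta_h\colon\bigotimes_ih_ix\to\bigotimes_ihh_ix$ is the symmetry that matches factors indexed by the same coset.

\begin{defn}\label{defn:NA}
We consider the following conditions on $\cC$, the second only when $\cC$ is permutative.
\begin{enumerate}
\item[(N)] Whenever $K$ is a maximal subgroup of $H\le G$, every $K$-fixed object has a norm from $K$ to $H$.
\item[(A)] Whenever $K$ has index two in $H\le G$, the set $U[H/K]$ contains an associative and unital $H/K$-norm.
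\end{enumerate}
\end{defn}

Explicitly, (A) asks for a binary functor and an untwistor that satisfy axioms (i)--(iii) of Definition \ref{defn:biased} for the $H$-set $H/K$.

\begin{lemma}\label{lem:norms}
The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \textup{(N)} holds.
\item For every $H\le G$ and finite $H$-set $T$, every object of $\cC^T$ that is fixed by the $\star$-action of $H$ has an $H$-fixed model.
\item For every $H\le G$ and finite $H$-set $T$, there is a $T$-norm in $U[T]$.
\item For every $H\le G$ and maximal $K<H$, there is an $H/K$-norm in $U[H/K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). We prove (b) by induction on $|T|$, for all $H$ at once, using Lemma \ref{lem:sets}. Let $c\in\cC^T$ be fixed. If the action on $T$ is trivial, every tautological model is fixed. If $T\cong H/K$ with $K$ maximal, use (N). Otherwise take $p\colon T\to Y$ with $1<|Y|<|T|$. For one $y$ in each orbit, choose an $H_y$-fixed model $m_y$ of $c|_{p^{-1}(y)}$, and define the other $m_y$ by translation. The objects $m_y$ form an $H$-fixed family indexed by $Y$, which has an $H$-fixed model by induction. Composing gives an $H$-fixed model of $c$.

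Assume (b). For one $c$ in each $H$-orbit of objects of $\cC^T$, choose a model $w(c)$ fixed by the stabilizer of $c$, and put $w(h\star c)=h\star w(c)$. This proves (c). Clearly (c) implies (d). Finally, evaluating an $H/K$-norm at the family $(hx)_{hK}$ gives a norm of $x$, so (d) implies (a).
\end{proof}

By (d), condition (N) amounts to the existence of finitely many functors with untwistors, of arities at most $r(G)$, subject only to the equivariance axiom (iii).

\subsection{Genuine permutative $G$-categories}

\begin{thm}\label{thm:extend}
A naive permutative $G$-category underlies a genuine permutative $G$-category if and only if it satisfies \textup{(N)} and \textup{(A)}. More generally, let $\As\subseteq O\subseteq P_G$. An $\ch O$-algebra structure on a $G$-category $\cC$ extends to a $\cP_G$-algebra structure on $\cC$ if and only if the underlying naive structure satisfies \textup{(N)} and \textup{(A)}.
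\end{thm}

\begin{proof}
By Lemma \ref{lem:models}, the given structure is a map of operads $\psi\colon O\to U$, and the question is whether it extends to $P_G$. The operad $P_G$ contains all norms, and its binary operations are associative and unital. So the two conditions are necessary, by Lemma \ref{lem:norms}.

Assume (N) and (A). Let $O_n$ be the suboperad generated by $O$ and all operations of $P_G$ of arity at most $n$. Then $O_1=O$ and $\bigcup_nO_n=P_G$. It suffices to extend a map $\psi\colon O_{n-1}\to U$ to $O_n$, for $n\ge2$.

By Lemma \ref{lem:simple}, the simple elements of $O_n$ that are not in $O_{n-1}$ have arity $n$. Fix a set $X$ with $n$ elements, and choose one such element $s\in P_G[X]$ in each orbit of $G\times\Aut(X)$. The stabilizer of $s$ is the graph of an action of a subgroup $H$ on $X$. We will find a norm $w\in U[X]$ for this $H$-set, associative if $n=2$, such that
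\begin{equation}\label{eq:faces}
 w|_{X\sm\{x\}}=\psi(s|_{X\sm\{x\}})\qquad\text{for all $x\in X$.}
\end{equation}
This is enough. Since $w$ is fixed by the stabilizer of $s$, the assignment $s\mapsto w$ extends compatibly with $G$ and renaming. Together with $\psi$, it gives values on all simple elements of $O_n$. Proposition \ref{prop:univ}(a) extends these to $O_n$, and by uniqueness the extension agrees with $\psi$ on $O_{n-1}$. By \eqref{eq:faces} and Proposition \ref{prop:univ}(b), it is a map of operads.

If $n=2$, then \eqref{eq:faces} says that $w$ is unital. Take $w=\otimes$ if $H$ acts trivially on $X$, and use (A) otherwise.

Let $n\ge3$. By Lemma \ref{lem:norms}, there is a norm $w_0\in U[X]$. For an object $c$ of $\cC^X$, let $\supp c=\{x\mid c_x\ne e\}$, where $\ne$ refers to equality of objects. Using the identification $M(c)=M(c|_{\supp c})$, define
\[
 w(c)=\begin{cases}
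 w_0(c)&\text{if $\supp c=X$,}\\
 \psi(s|_A)(c|_A)&\text{if $A=\supp c\neq X$.}
 \end{cases}
\]
This is an element of $U[X]$, because $U[X]$ is the full product of the sets $M(c)$.

Since $e$ is $G$-fixed, $\supp(h\star c)=h(\supp c)$. Since $s$ is a norm, $h_*(h\cdot s|_A)=s|_{hA}$. As $w_0$ is a norm and $\psi$ is compatible with $G$ and renaming, it follows that $w(h\star c)=h\star w(c)$ in both cases. So $w$ is a norm.

Finally, suppose that $c_x=e$, and let $A=\supp c\subseteq X\sm\{x\}$. The map $\psi$ commutes with faces on $O_{n-1}$, so
\[
 w(c)=\psi(s|_A)(c|_A)=\bigl(\psi(s|_{X\sm\{x\}})|_A\bigr)(c|_A)=\psi(s|_{X\sm\{x\}})(c|_{X\sm\{x\}}).
\]
This is \eqref{eq:faces}.
\end{proof}

\begin{cor}\label{cor:surj}
Let $O\subseteq P_G$ be an $E_\infty$ suboperad. Restriction from $\cP_G$-algebras to $\ch O$-algebras is surjective on objects, and it is an isomorphism on categories of lax maps and on categories of pseudo maps. In particular, every biased permutative $G$-category is the restriction of a genuine permutative $G$-category, which is unique up to a unique isomorphism restricting to the identity.
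\end{cor}

\begin{proof}
The operad $O$ contains all norms, and its binary operations are associative and unital. Their images in $U$ show that every $\ch O$-algebra satisfies (N) and (A). Now apply Theorem \ref{thm:extend}, Proposition \ref{prop:maps}, and Theorem \ref{thm:biased}.
\end{proof}

\begin{thm}\label{thm:odd}
The group $G$ has odd order if and only if every naive permutative $G$-category that satisfies \textup{(N)} underlies a genuine permutative $G$-category.
\end{thm}

\begin{proof}
If $|G|$ is odd, then (A) is vacuous. Suppose that $|G|$ is even. Let $Z=\coprod_LG/L$, where $L$ ranges over the subgroups of odd order. Let $\cC$ have object set $\{e\}\sqcup(\ZZ/2\times Z)$, with $G$ acting through $Z$. Give $e$ parity $0$ and $(i,z)$ parity $i$. Let there be one morphism between any two objects of equal parity, and no other morphisms. Define a product with unit $e$ by
\[
 (i,z)\otimes(j,z')=(i+j,z).
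\]
It is associative and equivariant, and it adds parities. Since all diagrams in $\cC$ commute, $\cC$ is a naive permutative $G$-category.

A norm of $x$ from $K$ to $H$ is just an $H$-fixed object whose parity is $[H:K]$ times that of $x$. If this parity is $0$, take $e$. Otherwise $[H:K]$ is odd and $K$ fixes a point of $Z$. Then $|H|$ is odd, so $H$ fixes some $z\in Z$, and we take $(1,z)$. Thus (N) holds.

Let $t\in G$ have order two. The only object fixed by $t$ is $e$. Suppose that (A) holds for the trivial subgroup of $\langle t\rangle$. We obtain a monoid structure $\diamond$ on the objects, with unit $e$, such that $t(a\diamond b)=tb\diamond ta$. It adds parities, because $a\diamond b\cong a\otimes b$. Both $a\diamond ta$ and $ta\diamond a$ are fixed by $t$, so they equal $e$. The monoid is therefore a group. It has odd order $1+2|Z|$ and maps onto $\ZZ/2$, which is impossible. So (A) fails, and $\cC$ has no genuine permutative extension.
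\end{proof}

\begin{ex}
Let $|G|$ be odd, and let $G$ act trivially on a permutative category $\cC$ in which every object is invertible. The group $\Aut(x^{\otimes n})\cong\Aut(e)$ is abelian, so even permutations of the factors act trivially on $x^{\otimes n}$. A group of odd order acts by even permutations. Hence $x^{\otimes[H:K]}$ is a norm of $x$, and $\cC$ itself is a genuine permutative $G$-category.
\end{ex}

\subsection{Genuine symmetric monoidal $G$-categories}

\begin{thm}\label{thm:sym}
For every finite group $G$, a naive symmetric monoidal $G$-category underlies a genuine one if and only if it satisfies \textup{(N)}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:models}(a), a genuine structure gives functions $P_G[X]\to U[X]$ that take norms to norms. So (N) is necessary, by Lemma \ref{lem:norms}.

Assume (N). First consider the pairs $(f,c)$ with $f\in P_G[X]$ and $\supp c=X$. We choose models $\psi(f)(c)\in M(c)$ compatibly with $G$ and renaming. For $f\in\As[X]$, take the tautological model. In each remaining orbit, the stabilizer of a representative $(f,c)$ is the graph of an $H$-action on $X$ for which $c$ is fixed. Choose an $H$-fixed model by Lemma \ref{lem:norms}, and translate it over the orbit. For an arbitrary pair, put
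\[
 \psi(f)(c)=\psi(f|_{\supp c})(c|_{\supp c}).
\]
For $f\in\As[X]$ this is again the tautological model, by \eqref{eq:normal}.

Lemma \ref{lem:models}(a) now gives functors $\theta\colon\cP_G[X]\times\cC^X\to\cC$ that extend the given ones and are compatible with $G$ and renaming. We have $\psi(f)(c)=\psi(f|_A)(c|_A)$ whenever $\supp c\subseteq A$. By the formula in the proof of that lemma, the new functors therefore satisfy \eqref{eq:normal}.

By Lemma \ref{lem:rigid}, the isomorphisms $\varphi$ extend uniquely from $\cP$ to $\cP_G$. The remaining axioms are the equivariance, normalization, and associativity of $\varphi$. Each equates two natural transformations defined on a product of categories $\cP_G[X]$ and copies of $\cC$. Each holds on $\cP$, and hence on $\cP_G$ by Lemma \ref{lem:rigid}.
\end{proof}

If \eqref{eq:normal} is omitted from the definition of a pseudoalgebra, the theorem remains true. One then chooses models directly for all pairs $(f,c)$, without reference to supports.

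\subsection{The extensions are not natural}
Corollary \ref{cor:surj} does not come from a retraction of operads, and it has no analogue for strict maps. The reason is Arrow's impossibility theorem \cite{Arrow}, with the elements of $G$ as voters. The first part of the proof below is the ultrafilter argument of Kirman and Sondermann \cite{KS}; see also \cite{Abramsky} for a formulation of Arrow's theorem by natural transformations.

\begin{prop}\label{prop:unnatural}
Every map of operads $\rho\colon P_G\to P_G$ is an isomorphism. Consequently, if $\As\subseteq O\subsetneq P_G$, one cannot extend all $\ch O$-algebras to $\cP_G$-algebras in such a way that strict maps remain strict.
\end{prop}

\begin{proof}
The map $\rho$ fixes $e$, so it commutes with faces. For $D\subseteq G$, let $b_D\in P_G[\{x,y\}]$ be the operation in which $x<_gy$ exactly when $g\in D$. Let $W$ be the set of $D$ for which $x<_1y$ in $\rho(b_D)$. Since $\rho$ commutes with exchanging $x$ and $y$, exactly one of $D$ and $G\sm D$ lies in $W$. Reversing all orders is an automorphism of $P_G$. After composing with it if necessary, we may assume that $G\in W$.

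Suppose that $D,D'\in W$ and $D\cap D'\subseteq E\subseteq D\cup D'$. There is an $f\in P_G[\{x,y,z\}]$ in which $x<_gy$, $y<_gz$, and $x<_gz$ hold exactly for $g$ in $D$, $D'$, and $E$, respectively. Transitivity of $<_1$ in $\rho(f)$ gives $E\in W$. So $W$ is closed under intersections and, taking $D'=G$, under supersets. It is therefore an ultrafilter on the finite set $G$, and consists of the subsets that contain some element $g_0$. Hence the order $<_1$ of $\rho(f)$ is the order $<_{g_0}$ of $f$, for every $f$. By equivariance, the order $<_g$ of $\rho(f)$ is the order $<_{g_0g}$ of $f$. So $\rho$ is bijective.

Now suppose that extensions as in the statement have been chosen. Let
\[
 \mathcal F_X=\coprod_{n\geq 0}\ch{O(n)}\times_{\Sigma_n}(G\times X)^n
\]
be the free $\ch O$-algebra on the discrete $G$-category $G\times X$, and let $\iota=((1,x))_{x\in X}$. The objects $\theta(f';\iota)$, for $f'\in O[X]$, are distinct and form one isomorphism class. For $f\in P_G[X]$, the object $\theta(f;\iota)$ lies in this class. So it equals $\theta(\rho(f);\iota)$ for a unique $\rho(f)\in O[X]$.

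Every $X$-indexed family of objects $c$ in an $\ch O$-algebra is the image of $\iota$ under a strict map. Hence $\theta(f;c)=\theta(\rho(f);c)$ for all $c$ in all algebras, and this property characterizes $\rho(f)$. The characterization shows that $\rho$ preserves $\one$, composition, renaming, and the $G$-action. Thus $\rho$ is a map of operads $P_G\to O\subsetneq P_G$, contrary to the first part.
\end{proof}

By \cite[Theorem 2.13]{B+}, this applies to $O=Q_{G,\fO}$ for every nontrivial $G$.

\end{document}
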